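\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PFAfin}{\textsc{PFA}^{\mathrm{fin}}(\omega_1)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\tp}{tp}

\title[Finitely proper forcing without symmetry]{Iterating finitely proper forcings without symmetric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Asper\'o and Mota that the forcing axiom for finitely proper posets of size $\aleph_1$ is consistent with a large continuum. Their symmetric systems of structures are replaced by finite families of countable sets subject to one inequality between countable ordinals. The proof does not use $\textsc{CH}$, and gives $2^{\aleph_0}=\kappa$ for any infinite $\kappa$ with $\kappa^{\aleph_1}=\kappa$.
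\end{abstract}

\maketitle

\section{Introduction}

The two classical ways of iterating forcing leave a gap between them. Finite support iterations of c.c.c.\ posets can make the continuum as large as one likes, but they preserve club guessing sequences on $\omega_1$. Countable support iterations of proper posets can destroy all such sequences, but the models obtained in this way satisfy $2^{\aleph_0}\leq\aleph_2$. In \cite{AM}, Asper\'o and Mota used side conditions to iterate posets from the following class while making the continuum large.

\begin{definition}
A poset $\mathbb R$ is \emph{finitely proper} if the following holds for all regular $\lambda>|TC(\mathbb R)|$. Whenever $N_0,\ldots,N_{m-1}\prec H(\lambda)$ are countable, and both $\mathbb R$ and the condition $x\in\mathbb R$ belong to all of them, some extension of $x$ is $(N_i,\mathbb R)$--generic for all $i<m$.
\end{definition}

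\begin{definition}
$\PFAfin$ is the assertion that any $\aleph_1$ dense subsets of a finitely proper poset of size at most $\aleph_1$ are met by a single filter.
\end{definition}

Every c.c.c.\ poset is finitely proper, as all its conditions are generic for all the relevant structures. We will prove the following.

\begin{theorem}\label{main}
Let $\kappa$ be an infinite cardinal with $\kappa^{\aleph_1}=\kappa$. Then some proper forcing with the $\aleph_2$--chain condition forces $\PFAfin$ and $2^{\aleph_0}=\kappa$.
\end{theorem}

The main theorem of \cite{AM} is this statement under the additional hypotheses $\textsc{CH}$ and $2^{<\kappa}=\kappa$. The side conditions in that paper are symmetric systems: finite families of countable structures in which members of equal height are isomorphic, and which are closed under the resulting isomorphisms. The constructions for stronger forcing axioms in \cite{genMA} and \cite{AG} also rest on $\textsc{CH}$ and on versions of these systems.

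Symmetry serves one purpose in the properness proof of \cite{AM}. When a condition $q$ is reflected to a condition $r$ inside a structure $N$, the new coordinates of $r$ must stay outside the structures of $q$ that are lower than $N$. It turns out to be enough that the ordinals of each lower structure have order type less than $N\cap\omega_1$. Indeed, $N$ contains a sequence of $N\cap\omega_1$ many candidates for $r$ with disjoint sets of new coordinates, and the lower structures are too short to meet them all.

So we demand this inequality and nothing else. The isomorphisms disappear, together with the lemmas for copying and amalgamating symmetric systems; side conditions are amalgamated by taking their union. The rest of the proof shrinks as well. One amalgamation lemma serves for the complete embeddings, the chain condition and properness. The chain condition needs no induction. The proof of properness treats successor stages and limit stages of every cofinality together, and takes place in a single $H(\theta)$.

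Much is retained from earlier work. The method of models as side conditions is due to Todor\v cevi\'c \cite{To}. From \cite{AM} we take the design of the iteration, with finite working parts and marked side conditions. Definition \ref{admissible} below is a version of the $V$--finite properness of that paper, and the raising of markers in Lemma \ref{capture} also comes from there. Markers are treated as initial segments, in a single ambient structure, by Miyamoto \cite{Mi}. A bound on order types like the one above appears in Asper\'o's product of Baumgartner forcings \cite{As}. The word \emph{stratified} is from Asper\'o and Tananimit \cite{AT}, who impose the bound on $\ot(N\cap\omega_2)$ and use it to avoid lower models in a forcing for weak square; for the consistency of their forcing axiom they rely on the construction of \cite{genMA}. What is added here is the observation that stratification can replace symmetry in the iteration itself, and the short proof that results. No result from these papers is used in proving Theorem \ref{main}.

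Section \ref{systems} contains two lemmas on stratified systems. Section \ref{iterations} defines the iterations and proves their general properties. Theorem \ref{main} is proved in Section \ref{proof}, and Section \ref{applications} records two consequences.

We assume the basic theory of proper forcing (see \cite{Je} and \cite[Chapter III]{Sh}), in particular the following facts. If $\theta$ is a large enough regular cardinal, $N\prec H(\theta)$ is countable, $\mathbb P\in N$ and $G$ is $\mathbb P$--generic over $V$, then $N[G]\prec H(\theta)^{V[G]}$. If moreover $G$ contains an $(N,\mathbb P)$--generic condition, then $N[G]\cap V=N$. Forcing notions are allowed to be preorders.

\section{Stratified systems}\label{systems}

Fix $\kappa$ as in Theorem \ref{main}. By K\"onig's theorem, $cf(\kappa)>\omega_1$. Let $K$ be the least set such that $\kappa\subseteq K$ and $[K]^{\leq\aleph_1}\subseteq K$. It is reached from $\kappa$ in $\omega_2$ steps, is transitive, and has size $\kappa$. When $X\cap\omega_1$ is an ordinal we denote it by $\delta_X$. We also write $\varepsilon_X=\ot(X\cap\kappa)$, so that $\delta_X\leq\varepsilon_X$.

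\begin{definition}
A \emph{stratified system} is a finite set $S$ of countable subsets of $K$ such that, for all $X,Y\in S$,
\begin{itemize}
\item[(A)] $X\cap\omega_1$ is a nonzero ordinal, and
\item[(B)] if $\delta_X<\delta_Y$, then $\varepsilon_X<\delta_Y$.
\end{itemize}
The \emph{type} of $S$ is $\tp(S)=\{(\delta_X,\varepsilon_X):X\in S\}$.
\end{definition}

There are only $\aleph_1$ types, and clause (B) depends only on the type.

\begin{lemma}\label{union}
Let $N\prec H(\theta)$ be countable with $\kappa,K\in N$. Suppose $S$ and $T$ are stratified systems, $N\cap K\in S$, $T\in N$, and $\tp(S)\cap N\subseteq\tp(T)$. Then $S\cup T$ is a stratified system.
\end{lemma}

\begin{proof}
Let $X\in S$ and $Y\in T$. If $\delta_X\geq\delta_N$, then $\delta_Y\leq\varepsilon_Y<\delta_X$, since $Y\in N$. If $\delta_X<\delta_N$, then $\varepsilon_X<\delta_N$ by (B) for $S$. So $(\delta_X,\varepsilon_X)\in\tp(T)$, and (B) for $T$ applies.
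\end{proof}

The next lemma does the work previously done by symmetry. We will apply it in generic extensions as well as in $V$.

\begin{lemma}\label{avoid}
Let $\theta\geq\omega_2$ be regular and let $M\prec H(\theta)$ be countable. Let $\mathcal A\in M$ be a family of finite sets of ordinals, one of which is disjoint from $M$. If $Z_0,\ldots,Z_{m-1}$ are sets of ordinals of order type less than $\delta_M$, then some $a\in\mathcal A\cap M$ is disjoint from all of them.
\end{lemma}

\begin{proof}
We may assume $\emptyset\notin\mathcal A$. Take in $M$ a maximal pairwise disjoint subfamily of $\mathcal A$. If it were countable, its union would be included in $M$, and the member of $\mathcal A$ disjoint from $M$ would contradict maximality. So there are $n<\omega$ and pairwise disjoint $n$--element sets $a_i\in\mathcal A$, for $i<\omega_1$. Let $a_i(k)$ be the $k$-th element of $a_i$. By $\omega_1\rightarrow(\omega_1,\omega)^2$, an injective $\omega_1$--sequence of ordinals has an uncountable increasing subsequence. Thinning out $n$ times, we may thus assume that $i\mapsto a_i(k)$ is strictly increasing for each $k<n$. By elementarity there is such a sequence in $M$.

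For $k<n$ and $l<m$, the set $\{i<\delta_M:a_i(k)\in Z_l\}$ has order type at most $\ot(Z_l)<\delta_M$. The ordinal $\delta_M$ is indecomposable, so it is not a finite union of sets of smaller order type. Pick $i<\delta_M$ outside all these sets and let $a=a_i$.
\end{proof}

\section{Finite support iterations with stratified systems as side conditions}\label{iterations}

We define forcings $\cP_\alpha$, for $\alpha\leq\kappa$, by recursion from a sequence $\langle(\dot\cQ_\xi,E_\xi):\xi<\kappa\rangle$. Here $\dot\cQ_\xi$ is a $\cP_\xi$--name for a preorder on $\omega_1^V$, and $E_\xi\in V$ is a club of $[K]^{\aleph_0}$.

\begin{definition}
Let $G$ be $\cP_\xi$--generic, let $\cQ\in V[G]$ be a preorder on $\omega_1^V$, and let $X$ be a member of a stratified system. A condition $\nu\in\cQ$ is \emph{$X$--generic} if $\dot D_G\cap\delta_X$ is predense below $\nu$ for every $\cP_\xi$--name $\dot D\in X$ such that $\dot D_G$ is an open dense subset of $\cQ$.
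\end{definition}

Extensions of $X$--generic conditions are $X$--generic.

\begin{notation}
Conditions will be pairs of functions $p=(F_p,\Delta_p)$. We write $\supp(p)=\dom(F_p)$, $S_p=\dom(\Delta_p)$, and
$$p|_\xi=(F_p\restriction\xi,\ \langle\Delta_p(X)\cap\xi:X\in S_p\rangle).$$
A set $X$ is \emph{active at $\xi$ in $p$} if $X\in S_p$ and $\xi\in\Delta_p(X)$. By $\Delta\vee\Delta'$ we mean the function $X\mapsto\Delta(X)\cup\Delta'(X)$ on $\dom(\Delta)\cup\dom(\Delta')$, undefined values being read as $\emptyset$.
\end{notation}

A pair $p$ belongs to $\cP_\alpha$ if
\begin{itemize}
\item[$(a\,1)$] $F_p$ is a finite partial function from $\alpha$ to $\omega_1$;
\item[$(a\,2)$] $S_p$ is a stratified system and, for $X\in S_p$, $\Delta_p(X)$ is an initial segment of $X\cap\alpha$ (possibly empty, possibly all of it); and
\item[$(a\,3)$] for each $\xi\in\supp(p)$, $p|_\xi$ is in $\cP_\xi$ and forces that $F_p(\xi)$ is $X$--generic in $\dot\cQ_\xi$ for all $X\in E_\xi$ active at $\xi$ in $p$.
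\end{itemize}
We let $q\leq p$ if
\begin{itemize}
\item[$(b\,1)$] $S_p\subseteq S_q$, and $\Delta_p(X)\subseteq\Delta_q(X)$ for all $X\in S_p$; and
\item[$(b\,2)$] $\supp(p)\subseteq\supp(q)$, and $q|_\xi\Vdash_{\cP_\xi}F_q(\xi)\leq_{\dot\cQ_\xi}F_p(\xi)$ for all $\xi\in\supp(p)$.
\end{itemize}

For $\sigma\leq\alpha$ we have $\cP_\sigma\subseteq\cP_\alpha$. The map $p\mapsto p|_\sigma$ is an order preserving retraction of $\cP_\alpha$ onto $\cP_\sigma$, and $p\leq p|_\sigma$. These remarks follow directly from the definition, and they give the transitivity of $\leq$ by induction. Also, $\cP_\kappa=\bigcup_{\alpha<\kappa}\cP_\alpha\subseteq K$.

We require every pair $(\dot\cQ_\xi,E_\xi)$ to be admissible at $\xi$, in the following sense.

\begin{definition}\label{admissible}
Let $\dot\cQ$ be a $\cP_\xi$--name for a preorder on $\omega_1^V$ and let $E$ be a club of $[K]^{\aleph_0}$. The pair $(\dot\cQ,E)$ is \emph{admissible at $\xi$} if the following holds. Suppose $p\in\cP_\xi$, $\nu<\omega_1$ and $T\subseteq S_p\cap E$ are such that $\nu<\delta_X$ and $\Delta_p(X)=X\cap\xi$ for all $X\in T$. Then there are $t\leq p$ in $\cP_\xi$ and $\nu^*<\omega_1$ such that $t$ forces that $\nu^*$ extends $\nu$ in $\dot\cQ$ and is $X$--generic for all $X\in T$.
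\end{definition}

\subsection{General facts}

We first amalgamate two conditions at one coordinate, and then at finitely many.

\begin{lemma}\label{step}
Let $\xi<\alpha\leq\kappa$, let $p,q\in\cP_\alpha$ have supports included in $\xi+1$, and let $t\in\cP_\xi$ extend $p|_\xi$ and $q|_\xi$. Suppose $\nu<\omega_1$ and $t$ forces that
\begin{itemize}
\item[(i)] $\nu$ extends those of $F_p(\xi)$, $F_q(\xi)$ that are defined, and
\item[(ii)] $\nu$ is $X$--generic for all $X\in E_\xi$ active at $\xi$ in $p$ or in $q$.
\end{itemize}
Then $u=(F_t\cup\{(\xi,\nu)\},\Delta_t\vee\Delta_p\vee\Delta_q)$ is in $\cP_\alpha$ and extends $t$, $p$ and $q$. If $\xi\in\supp(p)$, then (ii) for the sets active in $p$ follows from (i), and likewise for $q$.
\end{lemma}

\begin{proof}
Since $t$ extends both restrictions, $S_u=S_t$ and $u|_\xi=t$. So only $(a\,3)$ and $(b\,2)$ at $\xi$ need checking, and these are (ii) and (i). The last assertion follows from $(a\,3)$ for $p$ or $q$.
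\end{proof}

\begin{lemma}\label{amalg}
Let $\sigma\leq\alpha\leq\kappa$, let $p,q\in\cP_\alpha$, and let $s\in\cP_\sigma$ extend $p|_\sigma$ and $q|_\sigma$. Suppose that for all $\xi\geq\sigma$,
\begin{itemize}
\item[(i)] if $\xi\in\supp(p)\cap\supp(q)$, then $F_p(\xi)=F_q(\xi)$; and
\item[(ii)] if $\xi\in\supp(p)\setminus\supp(q)$, then $F_p(\xi)<\delta_X$ for all $X$ active at $\xi$ in $q$, and the same holds with $p$ and $q$ interchanged.
\end{itemize}
Then $s$, $p$ and $q$ have a common extension in $\cP_\alpha$.
\end{lemma}

\begin{proof}
We use induction on the size of $(\supp(p)\cup\supp(q))\setminus\sigma$, for all $\alpha$ at once. If this set is empty, then $(F_s,\Delta_s\vee\Delta_p\vee\Delta_q)$, whose restriction to $\sigma$ is $s$, is a common extension. Otherwise let $\xi$ be its maximum. By the induction hypothesis, some $t\in\cP_\xi$ extends $s$, $p|_\xi$ and $q|_\xi$.

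If $\xi$ is in both supports, apply Lemma \ref{step} with $\nu=F_p(\xi)$. If not, say $\xi\in\supp(p)\setminus\supp(q)$, and let $T$ be the set of $X\in E_\xi$ active at $\xi$ in $q$. For $X\in T$ we have $F_p(\xi)<\delta_X$, and also $\Delta_t(X)=X\cap\xi$ because $\Delta_q(X)$ is an initial segment of $X\cap\alpha$ containing $\xi$. By admissibility, after extending $t$, there is $\nu$ which $t$ forces to extend $F_p(\xi)$ and to be $X$--generic for all $X\in T$. Now apply Lemma \ref{step}.
\end{proof}

\begin{corollary}\label{complete}
If $\sigma\leq\alpha\leq\kappa$, then $\cP_\sigma$ is a complete suborder of $\cP_\alpha$.
\end{corollary}

\begin{proof}
If $u\in\cP_\alpha$ extends two conditions of $\cP_\sigma$, then so does $u|_\sigma$. If $p\in\cP_\alpha$, then every $s\leq p|_\sigma$ in $\cP_\sigma$ is compatible with $p$, by Lemma \ref{amalg} with $q=p$.
\end{proof}

Given a generic filter $G\subseteq\cP_\alpha$ and $\sigma\leq\alpha$, we write $G_\sigma$ for the $\cP_\sigma$--generic filter $G\cap\cP_\sigma=\{p|_\sigma:p\in G\}$.

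\begin{lemma}\label{generic}
If $G$ is $\cP_{\alpha+1}$--generic, then $\{F_p(\alpha):p\in G,\ \alpha\in\supp(p)\}$ generates a filter on $(\dot\cQ_\alpha)_{G_\alpha}$ which is generic over $V[G_\alpha]$.
\end{lemma}

\begin{proof}
This set is directed by $(b\,2)$. Let $\dot D$ be a $\cP_\alpha$--name for a dense subset of $\dot\cQ_\alpha$ and let $p\in\cP_{\alpha+1}$. If $\alpha\notin\supp(p)$, then $p$ is compatible with $(\{(\alpha,0)\},\emptyset)$ by Lemma \ref{amalg} with $s=p|_\alpha$. So, extending $p$, we may assume $\alpha\in\supp(p)$. Find $t\leq p|_\alpha$ in $\cP_\alpha$ and $\nu$ such that $t$ forces that $\nu\in\dot D$ and that $\nu$ extends $F_p(\alpha)$. Lemma \ref{step} with $q=p$ gives $u\leq p$ such that $u|_\alpha\Vdash F_u(\alpha)\in\dot D$. By density, $G$ contains a condition with this property.
\end{proof}

\begin{lemma}\label{cc}
Every $\cP_\alpha$ has the $\aleph_2$--chain condition.
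\end{lemma}

\begin{proof}
Let $p_i\in\cP_\alpha$ for $i<\omega_2$. We may assume that the supports form a $\Delta$--system with root $R$, and that neither $F_{p_i}\restriction R$ nor $\tp(S_{p_i})$ depends on $i$. The sets $a_i=\supp(p_i)\setminus R$ are pairwise disjoint and the sets $Z_i=\bigcup S_{p_i}$ are countable. So we can choose first $j\in[\omega_1,\omega_2)$ with $a_j\cap\bigcup_{i<\omega_1}Z_i=\emptyset$, and then $i<\omega_1$ with $a_i\cap Z_j=\emptyset$. The union of two stratified systems of the same type is stratified, so $p_i|_0$ and $p_j|_0$ are compatible. Lemma \ref{amalg} with $\sigma=0$ now applies to $p_i$ and $p_j$, its clause (ii) being vacuous.
\end{proof}

It follows that a nice $\cP_\alpha$--name for a subset of $\omega_1^V$ or of $\omega_1^V\times\omega_1^V$ has size at most $\aleph_1$, and hence belongs to $K$. As $cf(\kappa)>\omega_1$, every such $\cP_\kappa$--name is a $\cP_\alpha$--name for all large enough $\alpha<\kappa$.

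\section{Proving Theorem \ref{main}}\label{proof}

Fix $\Phi:\kappa\longrightarrow K$ taking each value in $K$ exactly $\kappa$ many times. Suppose $\cP_\alpha$ has been defined. If there is $E$ such that $(\Phi(\alpha),E)$ is admissible at $\alpha$, let $(\dot\cQ_\alpha,E_\alpha)$ be such a pair. Otherwise let $E_\alpha=[K]^{\aleph_0}$, and let $\dot\cQ_\alpha$ be the canonical name for the preorder on $\omega_1$ in which all conditions are equivalent. This pair is admissible, since the only open dense set is $\omega_1$ and every $\delta_X$ is nonzero. The forcing for Theorem \ref{main} is $\cP_\kappa$.

Call $N$ \emph{suitable} if it is a countable elementary substructure of $H(\theta)$, for some regular $\theta>2^\kappa$, and contains $\kappa$, $K$ and $\langle(\cP_\alpha,\dot\cQ_\alpha,E_\alpha):\alpha<\kappa\rangle$.

\begin{lemma}\label{master}
Let $N\prec H(\theta)$ be suitable, $X=N\cap K$, and $\alpha\in N\cap(\kappa+1)$. If $q\in\cP_\alpha$, $X\in S_q$ and $\Delta_q(X)=X\cap\alpha$, then $q$ is $(N,\cP_\alpha)$--generic.
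\end{lemma}

\begin{proof}
We use induction on $\alpha$. Let $D\in N$ be an open dense subset of $\cP_\alpha$. The hypothesis on $q$ passes to its extensions, so it suffices to assume $q\in D$ and to find $r\in D\cap N$ compatible with $q$.

Let $\sigma$ be the least ordinal with $\supp(q)\cap N\subseteq\sigma$. Then $\sigma\leq\alpha$ and $\sigma\in N$. We first find a generic extension $W$ of $V$ (possibly $V$ itself), a countable $M\prec H(\theta)^W$ in $W$ with $M\cap V=N$, and a set $B\in M$ such that
\begin{itemize}
\item[$(*)$] $q\in B\subseteq D$, and $r|_\sigma$ is compatible with $q|_\sigma$ for all $r\in B\cap N$.
\end{itemize}

If $\sigma=0$, let $W=V$, $M=N$ and
$$B=\{r\in D:\tp(S_q)\cap N\subseteq\tp(S_r)\}.$$
Then $B\in N$, as $\tp(S_q)\cap N$ is finite, and $(*)$ holds by Lemma \ref{union}.

Otherwise $\sigma=\xi+1$ for some $\xi\in\supp(q)\cap N$. Let $G$ be $\cP_\xi$--generic with $q|_\xi\in G$, and let $\cQ=(\dot\cQ_\xi)_G$. By the induction hypothesis, $N[G]\cap V=N$. The set $X$ is active at $\xi$ in $q$, and $X\in E_\xi$ because $E_\xi$ is a club belonging to $N$. So $F_q(\xi)$ is $X$--generic. Every open dense subset of $\cQ$ in $N[G]$ has a nice name in $N$, and this name lies in $N\cap K=X$. Hence $F_q(\xi)$ is $(N[G],\cQ)$--generic. Let $g$ be $\cQ$--generic over $V[G]$ with $F_q(\xi)\in g$. Put $W=V[G][g]$, $M=N[G][g]$ and
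$$B=\{r\in D:r|_\xi\in G,\ \xi\in\supp(r),\ F_r(\xi)\in g\}.$$
Then $M\cap V=N$ and $q\in B\in M$. If $r\in B$, then some $\nu\in g$ extends $F_r(\xi)$ and $F_q(\xi)$, and this is forced by some $t\in G$ extending $r|_\xi$ and $q|_\xi$. By Lemma \ref{step}, $r|_\sigma$ and $q|_\sigma$ are compatible. This proves $(*)$.

In either case $\omega_1^V$ is a member of $M$ but not a subset of it, so $\omega_1^W=\omega_1^V$ and $\delta_M=\delta_N$. The family $\mathcal A=\{\supp(r)\setminus\sigma:r\in B\}$ is in $M$, and its member $\supp(q)\setminus\sigma$ is disjoint from $M$. Since $S_q$ is stratified and contains $X$, we have $\ot(Y\cap\kappa)<\delta_N$ for all $Y\in S_q$ with $\delta_Y<\delta_N$. By Lemma \ref{avoid} in $W$ and the elementarity of $M$, there is $r\in B\cap M$ such that $\supp(r)\setminus\sigma$ is disjoint from all these $Y$. Note that $r\in M\cap V=N$.

Back in $V$, we check the hypotheses of Lemma \ref{amalg} for $q$ and $r$. By $(*)$, their restrictions to $\sigma$ have a common extension. If $\eta\in\supp(q)\setminus\sigma$, then $\eta\notin N$, so $\eta$ belongs neither to $\supp(r)$ nor to any member of $S_r$, all of these being subsets of $N$. If $\eta\in\supp(r)\setminus\sigma$ and $Y$ is active at $\eta$ in $q$, then $\eta\in Y$, so $\delta_Y\geq\delta_N>F_r(\eta)$ by the choice of $r$. Therefore $q$ and $r$ are compatible.
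\end{proof}

\begin{corollary}\label{proper}
$\cP_\kappa$ is proper.
\end{corollary}

\begin{proof}
Let $N$ be suitable, $X=N\cap K$, $p\in\cP_\kappa\cap N$, and $q=(\emptyset,\{(X,X\cap\kappa)\})$. By Lemma \ref{union}, $\{X\}\cup S_p$ is stratified, so $p|_0$ and $q|_0$ are compatible. All values of $F_p$ are below $\delta_X$. By Lemma \ref{amalg}, $p$ and $q$ have a common extension, and it is $(N,\cP_\kappa)$--generic by Lemma \ref{master}.
\end{proof}

It remains to see that the bookkeeping catches the finitely proper posets of the final model.

\begin{lemma}\label{capture}
Suppose $\cP_\kappa$ forces that $\dot{\mathbb R}$ is a finitely proper poset and that $\dot e:\omega_1\longrightarrow\dot{\mathbb R}$ is onto. Let $\dot\cQ$ be a nice name for the preorder $\{(\nu,\nu'):\dot e(\nu)\leq_{\dot{\mathbb R}}\dot e(\nu')\}$ on $\omega_1$. Then $\dot\cQ_\alpha=\dot\cQ$ for $\kappa$ many $\alpha<\kappa$.
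\end{lemma}

\begin{proof}
There are $\kappa$ many $\alpha$ such that $\Phi(\alpha)=\dot\cQ$ and $\dot\cQ$ is a $\cP_\alpha$--name. Fix one. By Corollary \ref{complete}, $\cP_\alpha$ forces that $\dot\cQ$ is a preorder on $\omega_1$. Take a regular $\theta>2^\kappa$ with $\dot{\mathbb R},\dot e\in H(\theta)$. Let $E$ be a club of $[K]^{\aleph_0}$ each of whose members $X$ has the form $N_X\cap K$ for a suitable $N_X\prec H(\theta)$ containing $\dot{\mathbb R}$ and $\dot e$. It suffices to show that $(\dot\cQ,E)$ is admissible at $\alpha$.

Let $p\in\cP_\alpha$, $\nu$ and $T$ be as in Definition \ref{admissible}. Define $p^*$ from $p$ by raising $\Delta_p(X)$ from $X\cap\alpha$ to $X\cap\kappa$ for each $X\in T$. Since $p^*|_\alpha=p$ and $\supp(p^*)\subseteq\alpha$, we have $p^*\in\cP_\kappa$. Let $G$ be $\cP_\kappa$--generic with $p^*\in G$, and let $\mathbb R$, $e$ and $\cQ$ be the interpretations of the three names. For $X\in T$, the structure $N_X[G]\prec H(\theta)^{V[G]}$ contains $\mathbb R$, $e$ and $e(\nu)$, and $N_X[G]\cap\omega_1=\delta_X$ by Lemma \ref{master}. As $\mathbb R$ is finitely proper, there is $\nu^*\leq_\cQ\nu$ such that $e(\nu^*)$ is $(N_X[G],\mathbb R)$--generic for all $X\in T$.

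Let $X\in T$, and let $\dot D\in X$ be a $\cP_\alpha$--name such that $D=\dot D_{G_\alpha}$ is open dense in $\cQ$. Then $D=\dot D_G\in N_X[G]$, and $e[D]$ is dense in $\mathbb R$. So $e[D]\cap N_X[G]$, which equals $e[D\cap\delta_X]$ by elementarity, is predense below $e(\nu^*)$. This means that $D\cap\delta_X$ is predense below $\nu^*$ in $\cQ$, a statement which is absolute between $V[G]$ and $V[G_\alpha]$. Thus in $V[G_\alpha]$ the condition $\nu^*$ extends $\nu$ and is $X$--generic for all $X\in T$. Some $t\leq p$ in $G_\alpha$ forces this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{cc} and Corollary \ref{proper}, $\cP_\kappa$ is proper and has the $\aleph_2$--chain condition. In particular it preserves cardinals. Let $G$ be $\cP_\kappa$--generic.

In $V[G]$, let $\mathbb R$ be a finitely proper poset, $e:\omega_1\longrightarrow\mathbb R$ a surjection, and $D_i\subseteq\mathbb R$ dense for $i<\omega_1$. Choose names for $\mathbb R$ and $e$ satisfying the hypothesis of Lemma \ref{capture}. (Start with any names, and modify them to denote a one--point poset and a constant map wherever that hypothesis fails.) Let $\dot\cQ$ be as in that lemma. The set $\{(i,\nu):e(\nu)\in D_i\}$ belongs to $V[G_\alpha]$ for all large enough $\alpha<\kappa$, and we can pick such an $\alpha$ with $\dot\cQ_\alpha=\dot\cQ$. By Lemma \ref{generic} there is a filter $g\in V[G_{\alpha+1}]$ on $\dot\cQ_G$ which is generic over $V[G_\alpha]$. It meets each of the dense sets $e^{-1}[D_i]$, so $e[g]$ is a filter on $\mathbb R$ meeting each $D_i$. Hence $\PFAfin$ holds in $V[G]$.

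The same argument, with $\mathbb R$ Cohen forcing and $e\in V$, shows that $V[G_{\alpha+1}]\setminus V[G_\alpha]$ contains a real for $\kappa$ many $\alpha$. On the other hand, every real has a nice name in $K$, and $|K|=\kappa$. So $2^{\aleph_0}=\kappa$ in $V[G]$.
\end{proof}

\section{Applications: the possible values of the continuum}\label{applications}

The one arithmetical hypothesis left in Theorem \ref{main} is necessary.

\begin{corollary}
An infinite cardinal $\kappa$ is the value of $2^{\aleph_0}$ in some cardinal preserving generic extension satisfying $\PFAfin$ if and only if $\kappa^{\aleph_1}=\kappa$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{main}. For the other, recall that $\textsc{MA}_{\omega_1}$ is equivalent to its restriction to posets of size at most $\aleph_1$, and that it implies $2^{\aleph_1}=2^{\aleph_0}$ (see \cite{Je}). So $\kappa^{\aleph_1}=\kappa$ holds in any such extension, and therefore in $V$.
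\end{proof}

Asper\'o and Mota show in \cite[Section 5]{AM} that $\PFAfin$ refutes both Weak Club Guessing and Moore's principle $\mho$. Hence, over any model of $\textsc{ZFC}$ and for any infinite $\kappa=\kappa^{\aleph_1}$, a proper forcing with the $\aleph_2$--chain condition makes both principles fail while forcing $\textsc{MA}_{\omega_1}$ and $2^{\aleph_0}=\kappa$.

\begin{thebibliography}{9}

\bibitem{As} D. Asper\'o, \emph{Adding many Baumgartner clubs}, Arch. Math. Logic 56 (2017).

\bibitem{AG} D. Asper\'o and M. Golshani, \emph{The proper forcing axiom for $\aleph_1$-sized posets, $\omega_1$-linked symmetrically proper forcing, and the size of the continuum}, arXiv:2209.01395.

\bibitem{AM} D. Asper\'o and M.A. Mota, \emph{Forcing consequences of PFA together with the continuum large}, Trans. Amer. Math. Soc. 367 (2015); arXiv:1203.1235.

\bibitem{genMA} D. Asper\'o and M.A. Mota, \emph{A generalization of Martin's Axiom}, Israel J. Math. 210 (2015); arXiv:1206.6724.

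\bibitem{AT} D. Asper\'o and N. Tananimit, \emph{Generalizations of Martin's Axiom, weak square, weak Chang's Conjecture, and a forcing axiom failure}, arXiv:2212.07324.

\bibitem{Je} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Mi} T. Miyamoto, \emph{Iteratively forcing fast functions}, Nanzan University repository, record 2729.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{To} S. Todor\v cevi\'c, \emph{A note on the proper forcing axiom}, in Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984, 209--218.

\end{thebibliography}

\end{document}
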